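\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of shape analyticity and of the Hadamard formula for Grushin eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} Lamberti, Luzzini and Musolino proved that the symmetric functions of the Dirichlet eigenvalues of the Grushin Laplacian are real analytic functions of the domain, and that their differential is given by a Hadamard formula. We give a short proof which uses no result from perturbation theory. The implicit function theorem replaces a multiple eigenvalue by an analytic symmetric matrix, and the derivative of this matrix is the integral of a divergence. The proof also yields their Rellich--Nagy-type theorem, and it applies to a larger class of perturbations.

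\section{Introduction}

Let $h,k,s$ be positive integers, let $N=h+k$, and write the points of $\R^N$ as $z=(x,y)\in\R^h\times\R^k$. The subject of this note is the Grushin Laplacian
\[
\Delta_G:=\Delta_x+|x|^{2s}\Delta_y,
\]
which is elliptic off the set $\{x=0\}$. It goes back to Baouendi \cite{Ba67} and Grushin \cite{Gr70}, and Franchi and Lanconelli \cite{FrLa83} placed it in a general framework. On a bounded open set $\Omega$, the Dirichlet problem for $-\Delta_Gu=\lambda u$ has eigenvalues
\[
0<\lambda_1[\Omega]\le\lambda_2[\Omega]\le\cdots\to+\infty .
\]

When $\Omega$ is deformed by a map $\phi$, a multiple eigenvalue may split, and the ordered eigenvalues need not be differentiable. For the Laplacian, Lamberti and Lanza de Cristoforis \cite{LaLa04} showed that the elementary symmetric functions of a cluster of eigenvalues are nevertheless real analytic in $\phi$. Buoso and Lamberti \cite{BuLa13} treated polyharmonic operators. The main theorem of Lamberti, Luzzini and Musolino \cite{LLM} extends this to $\Delta_G$ and expresses the differential through the integrals
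\begin{equation}\label{intro}
-\int_{\partial U}(\omega\cdot\n)\frac{\partial v_i}{\partial\n}\frac{\partial v_j}{\partial\n}|\n_G|^2\,d\sigma .
\end{equation}
Here $U=\phi(\Omega)$, the $v_i$ are eigenfunctions, $\omega$ is the velocity of the deformation, $\n$ is the outer unit normal and $\n_G=(\n_x,|x|^s\n_y)$.

The proof in \cite{LLM} is the only one we know of. It pulls the problem back to $\Omega$, with separate estimates near and far from $\{x=0\}$. It then applies the abstract theorems of \cite{LaLa04} on compact operators that are self-adjoint for a variable scalar product, and converts the result from the reciprocals of the eigenvalues to the eigenvalues. Finally it reaches \eqref{intro} through several pages of integrations by parts, block by block in $x$ and $y$.

Our proof has three steps and uses no result of \cite{LLM} or \cite{LaLa04}. First, the pulled-back energy depends on $\phi$ only through two expressions which are linear in $\phi$ and bounded, so one line of the chain rule shows that it is analytic (Lemma \ref{pull}). Second, one application of the implicit function theorem gives an analytic symmetric matrix whose eigenvalues are those of the cluster (Lemma \ref{reduction}). The symmetric functions are sums of its principal minors. Third, the derivative of the energy density is the divergence of an explicit vector field, whose flux is \eqref{intro} (Lemma \ref{rellich}). In this way we obtain Theorems 5.4, 5.5, 5.7 and 5.9 of \cite{LLM}, in the numbering of the arXiv version, as Theorems \ref{analytic}, \ref{hadamard} and \ref{RN} below.

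The tools have well-known sources. Reduction to an analytic symmetric matrix is also the idea behind \cite{LaLa04}. The implicit function theorem was applied to multiple eigenvalues of matrices by Sun \cite{Su88}, and to those of bilinear forms by D\"olz and Ebert \cite{DoEb}, whose work is the closest to Lemma \ref{reduction}. They reach equation \eqref{block} below by block-diagonalizing both forms, whereas we solve it directly. Formula \eqref{dM} is classical; see Rellich \cite{Re69} and Suzuki and Tsuchiya \cite{SuTs}. The induction in the proof of Theorem \ref{RN} is a classical argument for Rellich's theorem on matrices. The vector field in Lemma \ref{rellich} is that of Rellich \cite{Re40}, with variable coefficients as in Ne\v{c}as \cite{Ne67}. For the Laplacian, Berkolaiko, Canzani, Cox, Kuchment and Marzuola \cite[Theorem 4.5]{BCCKM} derive the Hadamard formula from the divergence theorem in the same way. Pohozaev identities for $\Delta_G$ can be found in Kogoj and Lanconelli \cite{KoLa12} and in Wei and Zhou \cite{WeZh}. Our contribution is the proof of the theorem of \cite{LLM} which these tools give once they are combined with Lemma \ref{pull}.

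One point about the hypotheses should be made at the outset. The inequality $|\phi_x(z)|\ge c|x|$ is stated in \cite[Remark 4.1]{LLM} as a property of all admissible maps, and the proofs there depend on it. It does not follow from the definition given there, so we include it in ours. Without it the theorem is false, as we show in Section \ref{sec:example}.

Section \ref{sec:not} fixes the notation. Section \ref{sec:eig} contains the reduction to a matrix and Section \ref{sec:dom} the change of variables. The theorems are stated and proved in Section \ref{sec:main}. Section \ref{sec:compl}, on which the main proof does not depend, contains a supplement on perturbations that vanish near $\{x=0\}$ and the example just mentioned.

\section{Notation and preliminaries}\label{sec:not}

Vectors are columns, $D\phi$ is the Jacobian matrix, and $P^{-T}$ is the transpose of $P^{-1}$. We split vectors and maps as $\phi=(\phi_x,\phi_y)\in\R^h\times\R^k$ and set
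\[
I_G(z):=\diag(I_h,|x|^sI_k),\qquad A:=I_G^2,\qquad \nabla_Gu:=I_G\nabla u,\qquad \n_G:=I_G\n .
\]
Thus $\Delta_Gu=\dv(A\nabla u)$. For a bounded open set $U\subseteq\R^N$, let $W^{1,2}_{G,0}(U)$ be the closure of $C_c^\infty(U)$ in the norm $\|u\|_{L^2(U)}+\|\nabla_Gu\|_{L^2(U)}$. By mollification, it contains the Lipschitz functions with compact support in $U$. For $u$ in this space, $\nabla u$ denotes the function $I_G^{-1}\nabla_Gu$, which is defined almost everywhere. The Poincar\'e inequality in the variable $x_1$ shows that
\[
Q_U(u,v):=\int_U\nabla_Gu\cdot\nabla_Gv\,dz
\]
is coercive on $W^{1,2}_{G,0}(U)$.

We quote two standard results. The first is needed to define the eigenvalues; see \cite[Theorem 4.6]{FrSe87} or \cite[Proposition 3.2]{KoLa12}. For the second, see \cite[Theorem 15.3]{De85}.

\begin{theorem}\label{compact}
For every bounded open set $U$, the embedding of $W^{1,2}_{G,0}(U)$ in $L^2(U)$ is compact.
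\end{theorem}

\begin{theorem}[Implicit function theorem]\label{IFT}
Let $\Phi(p,q)$ be a real analytic map between Banach spaces, defined near $(p_0,q_0)$. If $\Phi(p_0,q_0)=0$ and $d_q\Phi(p_0,q_0)$ is an isomorphism, then there is a real analytic map $q(p)$, defined near $p_0$, with $q(p_0)=q_0$ and $\Phi(p,q(p))=0$.
\end{theorem}

\section{The eigenvalue problem}\label{sec:eig}

Let $V$ be a real Hilbert space. We identify a bounded symmetric bilinear form on $V$ with an operator from $V$ to its dual $V'$. A pair $(a,b)$ of such forms is called \emph{regular} if $a$ is coercive and $b$ is positive definite and compact. The eigenvalues of $au=\lambda bu$, listed in increasing order with multiplicity, are then given by
\begin{equation}\label{minmax}
\frac1{\lambda_j}=\max_{\dim Y=j}\ \min_{u\in Y\setminus\{0\}}\frac{b(u,u)}{a(u,u)} .
\end{equation}
By Theorem \ref{compact}, $Q_U$ and the scalar product of $L^2(U)$ form a regular pair on $W^{1,2}_{G,0}(U)$. Its eigenvalues are the Dirichlet Grushin eigenvalues $\lambda_j[U]$.

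The next lemma contains all the perturbation theory that we need.

\begin{lemma}\label{reduction}
Let $(a_p,b_p)$ be a regular pair on $V$ which depends real analytically on a point $p$ in an open subset of a Banach space.
\begin{itemize}
\item[(i)] Each eigenvalue $\lambda_j(p)$ is continuous in $p$.
\item[(ii)] Let $\lambda$ be an eigenvalue at $p_0$, let $J=\{j:\lambda_j(p_0)=\lambda\}$, and let $u_1,\dots,u_m$ be a $b_{p_0}$-orthonormal basis of the eigenspace $E$. Then there is a symmetric $m\times m$ matrix $M(p)$, real analytic near $p_0$, whose eigenvalues with multiplicity are the $\lambda_j(p)$, $j\in J$. Moreover $M(p_0)=\lambda I$ and
\begin{equation}\label{dM}
d_{p=p_0}M_{ij}=d_{p=p_0}(a_p-\lambda b_p)(u_i,u_j).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The quotient in \eqref{minmax} is continuous in $p$, uniformly in $u$. This gives (i).

To prove (ii), write $a,b$ for the forms at $p_0$. We look for vectors $w_i\in u_i+E^\perp$ and an $m\times m$ matrix $C$ such that
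\begin{equation}\label{block}
a_pw_i=\sum_{j=1}^mC_{ij}\,b_pw_j,\qquad i=1,\dots,m.
\end{equation}
At $p_0$ a solution is $w_i=u_i$, $C=\lambda I$. At this solution the linearization of the $i$-th equation involves only $w_i$ and the $i$-th row of $C$, and it is the map
\[
E^\perp\times\R^m\to V',\qquad (w,c)\mapsto(a-\lambda b)w-\sum_jc_j\,bu_j .
\]
This map is an isomorphism. Indeed, by the Fredholm alternative $a-\lambda b$ maps $E^\perp$ bijectively onto the annihilator of $E$, and the functionals $bu_j$ restrict to a basis of $E'$. So Theorem \ref{IFT} gives an analytic solution $w_i(p)$, $C(p)$ of \eqref{block}.

Let $\alpha=(a_p(w_i,w_j))$ and $\beta=(b_p(w_i,w_j))$. Then $\alpha=C\beta$ by \eqref{block}. Since $\beta(p_0)=I$, the binomial series defines $\beta^{\pm1/2}$ analytically near $p_0$. The matrix
\[
M:=\beta^{-1/2}\alpha\beta^{-1/2}=\beta^{-1/2}C\beta^{1/2}
\]
is analytic, symmetric and similar to $C$. Hence $C$ has $m$ independent real left eigenvectors $\xi$. By \eqref{block}, the vectors $\sum_i\xi_iw_i$ are $m$ independent eigenvectors of $(a_p,b_p)$, and their eigenvalues are those of $M(p)$. These tend to $\lambda$ as $p\to p_0$. By (i), for $p$ near $p_0$ a fixed small interval around $\lambda$ contains only the $m$ eigenvalues $\lambda_j(p)$, $j\in J$. So the two lists coincide.

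Finally, differentiate $M-\lambda I=\beta^{-1/2}\big((a_p-\lambda b_p)(w_i,w_j)\big)\beta^{-1/2}$ at $p_0$. Since $(a-\lambda b)u_i=0$ for all $i$, the terms containing a derivative of $\beta$ or of some $w_i$ vanish. What remains is \eqref{dM}.
\end{proof}

\section{Admissible domain perturbations}\label{sec:dom}

Fix a bounded open set $\Omega\subseteq\R^N$. Let $\X$ be the Banach space of Lipschitz maps $\phi:\Omega\to\R^N$ for which the norm
\[
\|\phi\|_\X:=\sup_\Omega|\phi|+\mathrm{Lip}(\phi)+\big\||x|^{-1}\phi_x\big\|_{L^\infty(\Omega)}+\big\||x|^{-s}D_x\phi_y\big\|_{L^\infty(\Omega)}
\]
is finite. The admissible maps are the elements of its open subset
\[
\A:=\Big\{\phi\in\X:\ \inf_{z\ne z'}\frac{|\phi(z)-\phi(z')|}{|z-z'|}>0,\quad\inf_{x\neq0}\frac{|\phi_x(z)|}{|x|}>0\Big\}.
\]
For $\phi\in\A$ the set $\phi(\Omega)$ is bounded, and it is open by invariance of domain. We put $\lambda_j[\phi]:=\lambda_j[\phi(\Omega)]$.

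\begin{remark}\label{compare}
In \cite{LLM} one fixes a bounded open set $O\supseteq\overline\Omega\cap\{x=0\}$. The parameter space $L_{\Omega,O}$ consists of the Lipschitz maps which in $\Omega\cap O$ have the form $(f_1(x),f_2(y))$, with $f_1,f_2$ Lipschitz and $f_1(0)=0$. These maps belong to $\X$, because $D_x\phi_y=0$ and $|\phi_x|\le\mathrm{Lip}(f_1)|x|$ in $\Omega\cap O$, while $|x|$ is bounded away from zero in $\Omega\setminus O$. The space $L_{\Omega,O}$ is used there as a Banach space under the Lipschitz norm, so its inclusion in $\X$ is continuous by the closed graph theorem. (If $\Omega$ is so irregular that this norm is not complete, one adds $\mathrm{Lip}(f_1)+\mathrm{Lip}(f_2)$ to it, and continuity is then clear.) The statements of \cite{LLM} are therefore the restrictions of ours to $L_{\Omega,O}$.
\end{remark}

We now move the eigenvalue problem to the fixed space $V:=W^{1,2}_{G,0}(\Omega)$.

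\begin{lemma}\label{pull}
For $\phi\in\A$, the map $v\mapsto v\circ\phi$ is an isomorphism of $W^{1,2}_{G,0}(\phi(\Omega))$ onto $V$. It carries $Q_{\phi(\Omega)}$ and the scalar product of $L^2(\phi(\Omega))$ to a regular pair $(a_\phi,b_\phi)$ on $V$, which depends real analytically on $\phi\in\A$.
\end{lemma}

\begin{proof}
By the definition of $\X$, the expressions
\[
\rho:=\frac{\phi_x}{|x|},\qquad
P:=I_G^{-1}(D\phi)I_G=\begin{pmatrix}D_x\phi_x&|x|^sD_y\phi_x\\ |x|^{-s}D_x\phi_y&D_y\phi_y\end{pmatrix}
\]
are bounded linear functions of $\phi\in\X$ with values in $L^\infty$. Put $R:=\diag(I_h,|\rho|^sI_k)$, so that $I_G\circ\phi=RI_G$. For $\phi\in\A$, both $|\rho|$ and $|\det P|=|\det D\phi|$ are bounded away from zero. Hence $R^{-1}$ and $P^{-1}$ are bounded too.

Composition with $\phi$ is a bijection between the compactly supported Lipschitz functions on $\phi(\Omega)$ and those on $\Omega$. For such $v$ and $u=v\circ\phi$, the chain rule gives
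\[
(\nabla_Gv)\circ\phi=RI_G(D\phi)^{-T}\nabla u=RP^{-T}\nabla_Gu .
\]
So $Q_{\phi(\Omega)}(v,v)$ and $\|v\|^2_{L^2(\phi(\Omega))}$ are equal to
\begin{equation}\label{forms}
a_\phi(u,u):=\int_\Omega|RP^{-T}\nabla_Gu|^2\,|\det P|\,dz,\qquad b_\phi(u,u):=\int_\Omega u^2\,|\det P|\,dz .
\end{equation}
These are comparable to $Q_\Omega(u,u)$ and $\|u\|^2_{L^2(\Omega)}$. By density, the bijection extends to an isomorphism, and the pair $(a_\phi,b_\phi)$ is regular.

The coefficients $P^{-1}R^2P^{-T}|\det P|$ and $|\det P|$ are analytic in $\phi$ with values in $L^\infty$. Indeed, $R^2$ and $\det P$ are polynomials in $\rho$ and $P$, inversion is analytic by the Neumann series, and the function $\operatorname{sgn}\det P$ does not change under small perturbations of $\phi$.
\end{proof}

\section{Analyticity and the Hadamard formula}\label{sec:main}

Given a number $\lambda$ and a Lipschitz vector field $\omega$, let $e_\omega(v,w)$ be the symmetric bilinear expression determined by
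\[
e_\omega(v,v):=\big(|\nabla_Gv|^2-\lambda v^2\big)\dv\omega-2A\nabla v\cdot(D\omega)^T\nabla v+2s|x|^{2s-2}(x\cdot\omega_x)|\nabla_yv|^2 .
\]
The two preceding lemmas combine as follows.

\begin{proposition}\label{matrix}
Let $\tilde\phi\in\A$, let $\lambda$ be an eigenvalue on $U:=\tilde\phi(\Omega)$, and let $v_1,\dots,v_m$ be an $L^2(U)$-orthonormal basis of its eigenspace. There is a symmetric $m\times m$ matrix $M(\phi)$, real analytic near $\tilde\phi$, whose eigenvalues are the $\lambda_j[\phi]$ for those $j$ with $\lambda_j[\tilde\phi]=\lambda$. It satisfies $M(\tilde\phi)=\lambda I$ and, for every $\psi\in\X$,
\begin{equation}\label{volume}
d_{\phi=\tilde\phi}M_{ij}[\psi]=\int_Ue_\omega(v_i,v_j)\,dz,\qquad\text{where }\omega:=\psi\circ\tilde\phi^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{reduction} to $(a_\phi,b_\phi)$, with $u_i=v_i\circ\tilde\phi$. It remains to compute \eqref{dM}. We have $\tilde\phi+t\psi=(\mathrm{id}+t\omega)\circ\tilde\phi$. Hence, for $u=v\circ\tilde\phi$ and small $t$,
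\[
(a_{\tilde\phi+t\psi}-\lambda b_{\tilde\phi+t\psi})(u,u)
=\int_U\Big(\big|I_G(z+t\omega)(I+tD\omega)^{-T}\nabla v\big|^2-\lambda v^2\Big)\det(I+tD\omega)\,dz .
\]
Up to the fixed change of variables $\tilde\phi$, the integrand is the one coming from \eqref{forms}, so it is analytic in $t$ with values in $L^1(U)$. Its derivative at $t=0$ is $e_\omega(v,v)$: the three terms come from the determinant, the inverse matrix and $I_G$, in this order. Polarization gives \eqref{volume}.
\end{proof}

For a finite nonempty set $F$ of positive integers and $1\le\tau\le|F|$, we define
\begin{align*}
\A^F&:=\{\phi\in\A:\ \lambda_j[\phi]\ne\lambda_l[\phi]\text{ for all }j\in F,\ l\notin F\},\\
\Theta^F&:=\{\phi\in\A^F:\ \lambda_j[\phi]=\lambda_l[\phi]\text{ for all }j,l\in F\},\\
\Lambda_{F,\tau}[\phi]&:=\sum_{\substack{j_1,\dots,j_\tau\in F\\ j_1<\dots<j_\tau}}\lambda_{j_1}[\phi]\cdots\lambda_{j_\tau}[\phi].
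\end{align*}

\begin{theorem}\label{analytic}
The set $\A^F$ is open in $\X$, and $\Lambda_{F,\tau}$ is real analytic on it. Let $\tilde\phi\in\Theta^F$, let $\lambda$ be the common value of the $\lambda_j[\tilde\phi]$, $j\in F$, and let $\{v_l\}_{l\in F}$ be an $L^2$-orthonormal basis of its eigenspace on $U=\tilde\phi(\Omega)$. Then, for every $\psi\in\X$ and with $\omega=\psi\circ\tilde\phi^{-1}$,
\begin{equation}\label{dLambda}
d_{\phi=\tilde\phi}\Lambda_{F,\tau}[\psi]=\lambda^{\tau-1}\binom{|F|-1}{\tau-1}\sum_{l\in F}\int_Ue_\omega(v_l,v_l)\,dz .
\end{equation}
\end{theorem}

\begin{proof}
The set $\A^F$ is defined by finitely many inequalities $\lambda_j[\phi]<\lambda_{j+1}[\phi]$, so it is open by Lemma \ref{reduction}(i). Fix $\tilde\phi\in\A^F$. Apply Proposition \ref{matrix} to each distinct value among the $\lambda_j[\tilde\phi]$, $j\in F$, and let $M(\phi)$ be the direct sum of the resulting matrices. Its eigenvalues are the $\lambda_j[\phi]$, $j\in F$. So $\Lambda_{F,\tau}[\phi]$ is the sum of the principal minors of $M(\phi)$ of order $\tau$, which is analytic.

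If $\tilde\phi\in\Theta^F$, then $M(\tilde\phi)=\lambda I$. The differential of a principal minor at $\tilde\phi$ is then $\lambda^{\tau-1}$ times the differential of the sum of its diagonal entries. Each diagonal entry occurs in $\binom{|F|-1}{\tau-1}$ minors, so \eqref{dLambda} follows from \eqref{volume}.
\end{proof}

To pass to the boundary, we write $e_\omega$ as a divergence.

\begin{lemma}\label{rellich}
Let $U$ be a bounded open set with Lipschitz boundary and let $\omega$ be a Lipschitz vector field on $U$. If $v,w\in W^{1,2}_0(U)\cap W^{2,2}(U)$ are eigenfunctions with eigenvalue $\lambda$, then
\begin{equation}\label{boundary}
\int_Ue_\omega(v,w)\,dz=-\int_{\partial U}(\omega\cdot\n)\frac{\partial v}{\partial\n}\frac{\partial w}{\partial\n}|\n_G|^2\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
By polarization we may take $w=v$. For any $v\in W^{2,2}(U)$, the field
\[
X_\omega(v,v):=\big(|\nabla_Gv|^2-\lambda v^2\big)\omega-2(\omega\cdot\nabla v)A\nabla v
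\]
is of class $W^{1,1}(U)$. The product rule gives
\begin{align*}
\omega\cdot\nabla\big(|\nabla_Gv|^2-\lambda v^2\big)&=2A\nabla v\cdot(D^2v)\omega+2s|x|^{2s-2}(x\cdot\omega_x)|\nabla_yv|^2-2\lambda v\,\omega\cdot\nabla v,\\
\dv\big((\omega\cdot\nabla v)A\nabla v\big)&=A\nabla v\cdot(D^2v)\omega+A\nabla v\cdot(D\omega)^T\nabla v+(\omega\cdot\nabla v)\Delta_Gv .
\end{align*}
The terms with $D^2v$ cancel in $\dv X_\omega$, and therefore
\begin{equation}\label{div}
\dv X_\omega(v,v)=e_\omega(v,v)-2(\omega\cdot\nabla v)(\Delta_Gv+\lambda v).
\end{equation}
For an eigenfunction the last term is zero. On $\partial U$ we have $v=0$, hence $\nabla v=\frac{\partial v}{\partial\n}\n$ in the sense of traces. Since $A\n\cdot\n=|\n_G|^2$, this gives
\[
X_\omega(v,v)\cdot\n=(1-2)\,(\omega\cdot\n)\Big(\frac{\partial v}{\partial\n}\Big)^2|\n_G|^2 .
\]
Now apply the divergence theorem.
\end{proof}

The proof uses the regularity of $v$ and $w$ only near the support of $\omega$. Inserting \eqref{boundary} in \eqref{dLambda}, we obtain the Hadamard formula.

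\begin{theorem}\label{hadamard}
In the setting of Theorem \ref{analytic}, suppose that $U$ has Lipschitz boundary (for instance, that it is of class $C^1$) and that $v_l\in W^{1,2}_0(U)\cap W^{2,2}(U)$ for all $l\in F$. Then, for every $\psi\in\X$,
\[
d_{\phi=\tilde\phi}\Lambda_{F,\tau}[\psi]=-\lambda^{\tau-1}\binom{|F|-1}{\tau-1}\sum_{l\in F}\int_{\partial U}\big((\psi\circ\tilde\phi^{-1})\cdot\n\big)\Big(\frac{\partial v_l}{\partial\n}\Big)^2|\n_G|^2\,d\sigma .
\]
\end{theorem}

The same matrix describes the branches along a curve of perturbations.

\begin{theorem}\label{RN}
Let $\varepsilon\mapsto\phi_\varepsilon\in\A$ be real analytic near $0$. Let $\lambda=\lambda_n[\phi_0]=\dots=\lambda_{n+m-1}[\phi_0]$ have multiplicity $m$, and let $v_1,\dots,v_m$ be an $L^2$-orthonormal basis of its eigenspace on $U=\phi_0(\Omega)$. Then there are functions $g_1,\dots,g_m$, real analytic near $0$, whose values at $\varepsilon$ are $\lambda_n[\phi_\varepsilon],\dots,\lambda_{n+m-1}[\phi_\varepsilon]$ in some order. The derivatives $g_i'(0)$ are the eigenvalues of the matrix \eqref{volume} with $\omega=\dot\phi_0\circ\phi_0^{-1}$. If $U$ has Lipschitz boundary and $v_1,\dots,v_m\in W^{1,2}_0(U)\cap W^{2,2}(U)$, the entries of this matrix are the integrals \eqref{intro}.
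\end{theorem}

\begin{proof}
We first show, by induction on $m$, that the eigenvalues of an analytic symmetric $m\times m$ matrix $S(\varepsilon)$ can be labelled analytically near $0$. This is clear if $S(\varepsilon)$ is always a multiple of $I$. Otherwise
\[
S(\varepsilon)=\tfrac1m(\operatorname{tr}S(\varepsilon))I+\varepsilon^qS_1(\varepsilon)
\]
for some integer $q\ge0$, where $S_1$ is analytic and symmetric, and $S_1(0)$ is nonzero and traceless. Every eigenvalue of $S_1(0)$ then has multiplicity less than $m$. Apply Lemma \ref{reduction} on $\R^m$ to the pair $(S_1+cI,I)$, with $c$ large. It distributes the eigenvalues of $S_1+cI$ among smaller analytic symmetric matrices, to which the induction hypothesis applies.

Now write $M(\phi_\varepsilon)=\lambda I+\varepsilon S(\varepsilon)$, with $M$ as in Proposition \ref{matrix}. Let $\nu_i(\varepsilon)$ be the analytic eigenvalues of $S(\varepsilon)$ and put $g_i=\lambda+\varepsilon\nu_i$. Then the $g_i'(0)=\nu_i(0)$ are the eigenvalues of $S(0)$, which is the matrix \eqref{volume}. The last assertion is Lemma \ref{rellich}.
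\end{proof}

\begin{remark}
In the theorems of \cite{LLM} the eigenfunctions are orthonormal for $Q_U$. In that case the functions $\sqrt\lambda\,v_l$ are orthonormal in $L^2(U)$, so each formula for a derivative acquires a factor $\lambda$.
\end{remark}

\section{Two complements on the assumptions}\label{sec:compl}

\subsection{Perturbations vanishing near the degenerate set}

Remark 5.8 and the last sentence of Theorem 5.9 in \cite{LLM} add that the $W^{2,2}$ assumption can be dropped if $\psi=0$ in $\Omega\cap O$. In that case $\omega$ vanishes for small $|x|$. If $\partial U$ is of class $C^{1,1}$, elliptic regularity near the support of $\omega$ and the proof of Lemma \ref{rellich} give the assertion. On a $C^1$ boundary this regularity may fail, so we supply a proof which covers all Lipschitz boundaries. The normal derivative of an eigenfunction is now defined by Green's formula
\begin{equation}\label{green}
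\int_U(A\nabla v\cdot\nabla\eta-\lambda v\eta)\,dz=\int_{\partial U}\eta\,\frac{\partial v}{\partial\n}|\n_G|^2\,d\sigma\qquad\forall\eta\in C_c^\infty(\R^N\setminus\{x=0\}).
\end{equation}
Its square integrability goes back to Ne\v{c}as \cite{Ne67}, and the translation estimate below is the device of Savar\'e \cite{Sa98}. For Hadamard formulas for the Laplacian on $C^1$ sets, see Frank and Larson \cite{FrLa22}.

\begin{proposition}
Let $U$ be a bounded open set with Lipschitz boundary. Every eigenfunction has a normal derivative in $L^2_{\rm loc}(\partial U\setminus\{x=0\})$ in the sense of \eqref{green}. If $\omega$ is Lipschitz and vanishes for small $|x|$, then \eqref{boundary} holds for all eigenfunctions $v,w$ with eigenvalue $\lambda$.
\end{proposition}

\begin{proof}
By polarization it suffices to consider a single eigenfunction $v$. It is smooth in $U\setminus\{x=0\}$, so by \eqref{div} both sides of \eqref{boundary} vanish if $\omega$ has compact support there. By a partition of unity we may therefore work in a small patch around a boundary point, away from $\{x=0\}$, in which $U$ lies above a Lipschitz graph in the direction of a unit vector $\xi$.

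Let $\chi$ be a smooth cut-off function supported in the patch and equal to $1$ in a smaller one containing the support of $\omega$. Put $f=\chi v$, extended by zero, and $f_t=f(\cdot+t\xi)$. Then $f\in W^{1,2}_0(U)$ and $\Delta_Gf\in L^2(U)$. For small $t>0$ we have $f_t|_{\overline U}\in C^\infty(\overline U)$ and $f_{-t}\in W^{1,2}_0(U)$. Since $A$ is locally Lipschitz and $\|f_{-t}-f\|_{L^2}\le t\|\nabla f\|_{L^2}$,
\[
Q_U(f_{-t}-f,f_{-t}-f)=Q_U(f_{-t},f_{-t})-Q_U(f,f)+2\int_U(f_{-t}-f)\Delta_Gf\,dz=O(t).
\]
The function $f_{-t}$ vanishes in the layer of height $t$ above the graph, and $\Delta_G$ is uniformly elliptic in the patch. Hence $\int_0^t\|\nabla f_r\|^2_{L^2(\partial U)}\,dr=O(t)$. So there are $t_j\downarrow0$ such that the gradients of $f^j:=f_{t_j}$ converge weakly in $L^2(\partial U)$ to a field $\gamma$.

Moreover $f^j\to f$ in $W^{1,2}(U)$, and $\Delta_Gf^j\to\Delta_Gf$ weakly in $L^2(U)$. For the latter only boundedness has to be checked. In $U$ we have $\Delta_Gf_t=(\Delta_Gf)(\cdot+t\xi)+O(t)|D^2f_t|$, and $t\|D^2f_t\|_{L^2(U)}$ is bounded by the interior $W^{2,2}$ estimate on balls of radius comparable to $t$.

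For $\eta\in C_c^\infty(\R^N)$ and $1\le i,l\le N$,
\[
\int_{\partial U}\eta\,(\n_i\partial_lf^j-\n_l\partial_if^j)\,d\sigma=\int_U(\partial_i\eta\,\partial_lf^j-\partial_l\eta\,\partial_if^j)\,dz\longrightarrow0,
\]
because $f\in W^{1,2}_0(U)$. Thus $\gamma$ is parallel to $\n$. Passing to the limit in Green's formula for $f^j$ shows that $\gamma\cdot\n$ is the normal derivative of $v$ in the smaller patch.

Finally, the polarized form of \eqref{div} gives
\[
\int_{\partial U}X_\omega(f^i,f^j)\cdot\n\,d\sigma
=\int_U\Big(e_\omega(f^i,f^j)-(\omega\cdot\nabla f^i)(\Delta_G+\lambda)f^j-(\omega\cdot\nabla f^j)(\Delta_G+\lambda)f^i\Big)dz .
\]
Let first $i\to\infty$ and then $j\to\infty$. Both sides are bilinear, so weak convergence is enough at each step. Since $f=v$ near the support of $\omega$, the right-hand side tends to $\int_Ue_\omega(v,v)\,dz$. Since the traces of $f^j$ tend to zero and $\gamma$ is normal, the left-hand side tends to $-\int_{\partial U}(\omega\cdot\n)(\gamma\cdot\n)^2|\n_G|^2\,d\sigma$.
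\end{proof}

\subsection{The lower bound on $|\phi_x|$ cannot be omitted}\label{sec:example}

Take $h=k=s=1$ and $B=(-1,1)\times(-1,2)$. Let $\Sigma\subseteq[0,1]$ be the Cantor set obtained by keeping the two outer sixteenths of each interval at every step, and let $K_t=\{t\}\times\Sigma$. By separation of variables, $\lambda_1:=\lambda_1[B]$ is smaller than $\lambda_2:=\lambda_2[B]$, and its normalized eigenfunction $u_0$ is smooth and positive in $B$. Below, $c$ denotes various positive constants.

The set $K_0$ is covered by $2^n$ boxes with sides of order $4^{-n}$ in $x$ and $16^{-n}$ in $y$. A cut-off function adapted to one box has Grushin energy $O(4^{-n})$, so the total energy tends to zero. Hence $W^{1,2}_{G,0}(B\setminus K_0)=W^{1,2}_{G,0}(B)$, and the two sets have the same eigenvalues.

Now let $0<|t|\le1/2$. Write a normalized $u\in C_c^\infty(B\setminus K_t)$ as $u=\theta u_0+w$, with $w$ orthogonal to $u_0$. Then
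\[
Q_B(u,u)-\lambda_1\ge(1-\lambda_1/\lambda_2)\,Q_B(w,w),\qquad Q_B(w,w)\ge\lambda_2(1-\theta^2).
\]
Extend $w$ by zero. The Fourier transform in $y$ gives
\[
Q_B(w,w)\ge\int_{|x|>|t|}\big((\partial_xw)^2+t^2(\partial_yw)^2\big)dz\ge c|t|\,\|w(t,\cdot)\|^2_{\dot H^{1/2}(\R)}\ge c|t|\theta^2 .
\]
The last inequality holds because $w(t,\cdot)$ is supported in $[-1,2]$, satisfies $|w(t,\cdot)|\ge c|\theta|$ on $\Sigma$, and $\Sigma$ has positive logarithmic capacity. Together these bounds give $\lambda_1[B\setminus K_t]\ge\lambda_1+c|t|$.

Let $\Omega$ be the union of $(B\setminus K_0)+(3,0)$ and of a square $\Omega_0$ centred at $(0,5)$, so small that $\lambda_1[\Omega_0]>\lambda_1+1$. Let $O$ be a small neighbourhood of $\overline{\Omega_0}$, and let $\chi\in C_c^\infty(B)$ equal $1$ on $K_0$. Define $\phi_t$ as the identity on $\Omega_0$ and by $\phi_t(z+(3,0))=z+(t\chi(z),0)$ on the rest of $\Omega$. This is an affine family in $L_{\Omega,O}$. For small $t$ it consists of bi-Lipschitz maps, and $\phi_t(\Omega)=\Omega_0\cup(B\setminus K_t)$. The first eigenvalue is simple at $t=0$. It is not differentiable there, since $\lambda_1[\phi_t(\Omega)]\ge\lambda_1[\phi_0(\Omega)]+c|t|$ for small $t$.

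\end{document}
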